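\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\depth}{\mathrm{depth}}

\title{Simpler Approximation Scheme for Euclidean $k$-TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Euclidean $k$-TSP asks for a shortest tour through at least $k$ out of $n$ given points of $\mathbb{R}^d$, where $d\geq 2$ is fixed. Van Wijland and Zhou [SoCG 2024] showed how to find a $(1+\eps)$-approximation in randomized time $n\cdot 2^{O(1/\eps^{d-1})}\cdot(\log n)^{2d^2\cdot 2^d}$. Their proof rests on the structure theorems of Arora and of Kisfaludi-Bak, Nederlof, and W\k{e}grzycki.

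We give a short proof that needs neither theorem: the algorithm is analyzed from scratch. The proof also lowers the cost of derandomization from a factor $n^d$ to a factor $n$.
\end{abstract}

\section{Introduction}

An instance of the Euclidean $k$-traveling salesman problem ($k$-TSP) consists of $n$ points of $\mathbb{R}^d$ and an integer $k\leq n$. A solution is a tour through at least $k$ of the points, and its length is to be minimized. The dimension $d\geq 2$ is a constant.

The first approximation schemes are due to Arora~\cite{Arora} and, in the plane, to Mitchell~\cite{Mitchell}. For the ordinary TSP, Kisfaludi-Bak, Nederlof, and W\k{e}grzycki~\cite{KNW} reduced the dependence on $\eps$ to $2^{O(1/\eps^{d-1})}$ by \emph{sparsity-sensitive patching}. Van Wijland and Zhou~\cite{vWZ} obtained the same dependence for $k$-TSP, in time near-linear in $n$. We reprove their theorem, with a cheaper derandomization.

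\begin{theorem}
\label{thm:main}
Fix $d\geq 2$. For every $\eps>0$, a $(1+\eps)$-approximate solution to the Euclidean $k$-TSP can be computed, with probability at least $1/2$, in time
\[n\cdot 2^{O(1/\eps^{d-1})}\cdot(\log n)^{2d^2\cdot 2^d}.\]
It can be computed deterministically within $n$ times this bound. Unless the Gap-Exponential Time Hypothesis (Gap-ETH) fails, running time $2^{o(1/\eps^{d-1})}\cdot\mathrm{poly}(n)$ is impossible.
\end{theorem}

As in~\cite{vWZ}, the last sentence is inherited from the TSP lower bound of~\cite{KNW}.\footnote{Recent preprints claim to refute ETH, and with it Gap-ETH; see the discussion in~\cite{Bartlmae}. The last sentence of Theorem~\ref{thm:main} is an implication and holds in either case. The algorithm does not depend on any hypothesis.} That lower bound is the only research result we use without proof. Here is how the three steps of our proof compare with those of~\cite{vWZ}.

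The first step rounds the instance (Theorem~\ref{thm:rounding}). In~\cite{vWZ}, this uses the net-and-prune algorithm of Har-Peled and Raichel~\cite{HR}, a derandomization of that algorithm, and Arora's partition procedure. We use a binary search; see Section~\ref{sec:rounding}.

The second step is a structure theorem (Theorem~\ref{thm:structure}), and it carries the main simplification. In~\cite{vWZ}, an optimal tour is transformed first by the structure theorem of~\cite{Arora} and then by that of~\cite{KNW}. Later work on the TSP~\cite{MZ,KOSW} also builds on these theorems. We replace both by a single rerouting, based on three ideas; see Section~\ref{sec:structure}.
\begin{itemize}
\item \emph{Detours follow the quadtree.} A detour drawn inside a facet runs into the boundaries of smaller cells and creates new crossings. Our detours move between the centers of cells and the centers of their parents. They add only one vertex to the interface of a cell, so all crossings can be rerouted at once.
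\item \emph{Each crossing gets its own precision.} A crossing that comes first in $j$ nested pieces of a facet is located with $O(j)$ extra bits. Every piece has only one first crossing, so the total number of bits is bounded by counting pieces. The expected cost is a geometric series.
\item \emph{The pieces do not depend on the shift.} We shift the quadtree along the diagonal, and anchor the pieces on the diagonal. One random integer then suffices, which gives the cheaper derandomization.
\end{itemize}

The third step is a dynamic program (Theorem~\ref{thm:DP}). It has one rule, which merges two tables and prunes the result, and it is analyzed by an exchange argument; see Section~\ref{sec:DP}. It needs no matchings, no bound on how often a portal is used, and no case analysis in the leaf cells.

Several ingredients are borrowed. Shifted quadtrees and portals come from Arora~\cite{Arora}. Using finer portals where the tour is sparser, and charging a crossing according to its proximity to an earlier one, are the ideas of~\cite{KNW}, where patches in higher dimensions are also built from the dissection. Our parameter $\lambda(x)$ is a dyadic form of their proximity. Moving through a hierarchy of centers resembles the net-respecting tours used in doubling metrics~\cite{Talwar,BGK}, and diagonal shifts appear in~\cite{Chan}. Rounding lengths to \emph{budgets} is the device of~\cite{vWZ}, who credit Kolliopoulos and Rao~\cite{KR}. Our pruning rule is the rank-based approach of Bodlaender, Cygan, Kratsch, and Nederlof~\cite{BCKN}, which was applied to the Euclidean TSP in~\cite{BBKK,KNW}. We include its proof.

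\section{Notations}

The input is a multiset $P$ of $n\geq 2$ points, and $\opt$ is the optimal length. We work in the real RAM with the floor function. Logarithms are to base $2$, and the constants in $O(\cdot)$ may depend on $d$. We may assume $\eps\leq 1$. Let $r=\Theta(1/\eps)$ be a large enough power of two, with $r>2\sqrt d$. Put
\[b:=r^{d-1},\qquad L:=\text{the least power of two that is at least }8\sqrt d\,rn.\]

A \emph{subgraph} $H$ of a geometric graph is a multiset of its edges. We write $V(H)$ for the set of their endpoints, $w(H)$ for their total length, and $\kappa(H)$ for the number of points of $P$ located in $V(H)$. The multiset union of subgraphs is denoted by $+$.

A \emph{tour} is a nonempty connected subgraph with even degrees. By Euler's theorem, this is the same as a closed walk. Skipping a vertex never lengthens a closed walk, so a tour with $\kappa\geq k$ yields a solution on exactly $k$ points that is no longer. The following is immediate.

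\begin{fact}
\label{fact:two}
If a tour uses an edge at least three times, then deleting two copies of that edge leaves a tour on the same vertices.
\end{fact}

\begin{definition}[centered instance]
An instance is \emph{centered} if all its points lie in $(\mathbb{Z}+\frac12)^d$. It is \emph{well-scaled} if, in addition, $0<\opt\leq L/(4\sqrt d)$.
\end{definition}

\section{Rounding the Instance}
\label{sec:rounding}

\begin{theorem}[rounding theorem]
\label{thm:rounding}
In deterministic time $O(n\log^2 n)$, one can either find a solution of length $0$, or construct $O(\log n)$ centered instances by scaling and moving the points of $P$. In the second case, one of these instances is well-scaled, and its $(1+O(1/r))$-approximate solutions are also $(1+O(1/r))$-approximate for $P$.
\end{theorem}

A very crude estimate of $\opt$ is enough for this purpose.

\begin{lemma}
\label{lem:estimate}
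In time $O(n\log^2 n)$, one can find a number $\theta^*$ with $\theta^*\leq\opt\leq\sqrt d\,n^2\theta^*$, together with a solution of length at most $\sqrt d\,n^2\theta^*$.
\end{lemma}

\begin{proof}
On each axis, call the interval between two consecutive coordinates of input points a \emph{gap}. Given $\theta\geq 0$, put two points in the same group if on no axis they are separated by a gap longer than $\theta$. The groups are found by sorting, and they only merge as $\theta$ grows. Let $\theta^*$ be the least $\theta$ for which some group has at least $k$ points. It is $0$ or the length of a gap, so a binary search finds it in $O(\log n)$ steps.

For $\theta=\opt$, the points of an optimal solution are in one group, so $\theta^*\leq\opt$. For $\theta=\theta^*$, every group has diameter at most $\sqrt d\,n\theta^*$, so any $k$ points of a largest group form the required solution.
\end{proof}

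\begin{proof}[Proof of the rounding theorem (Theorem~\ref{thm:rounding})]
If $\theta^*=0$, we are done. Otherwise, for each $D=2^i\theta^*$ with $0\leq i\leq\lceil\log(\sqrt d\,n^2)\rceil$, scale $P$ so that $D$ becomes $rn$, and move every point to the center of a unit cube of the integer grid that contains it.

One of these values satisfies $\opt\leq D\leq 2\,\opt$. For that value, in the scaled units, the move changes the length of any solution on $k$ points by at most $\sqrt d\,n\leq(2\sqrt d/r)\,\opt$. This gives the claim on approximate solutions. Since $r>2\sqrt d$, it also shows that the new optimum is positive and at most $2rn\leq L/(4\sqrt d)$.
\end{proof}

\section{Structure Theorem}
\label{sec:structure}

\subsection{Preliminaries: Quadtree, Tiles, and Portals}

Fix a centered instance. All cubes below are axis-parallel, and their sides are powers of two, possibly smaller than $1$.

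Draw the \emph{shift} $a$ uniformly from $\{0,\dots,L-1\}$. A \emph{grid cube} of side $s$ is a cube of the grid of side $s$ that has $(a,\dots,a)$ as a vertex. The \emph{roots} are the grid cubes of side $L$ that contain a point of $P$. Starting from the roots, we split every cube that contains a point of $P$ and has side greater than $1$ into its $2^d$ children. The cubes obtained in this way, roots included, are the \emph{cells}, and those that are not split are the \emph{leaves}. Every point of $P$ is the center of a leaf.

An \emph{integer hyperplane} is a set $\{\xi\in\mathbb{R}^d:\xi_i=c\}$ with $c\in\mathbb{Z}$. Its \emph{tiles} of side $s$ are the $(d-1)$-dimensional cubes of the grid of side $s$ in this hyperplane that has $(c,\dots,c)$ as a vertex. The tiles do not depend on $a$.

A \emph{wall} is a facet shared by two children of the same cell. Every facet of a cell lies in a wall or in the boundary of a root. If a wall of side $\ell$ lies in $\{\xi_i=c\}$, then $c-a$ is an odd multiple of $\ell$. Hence the walls in one hyperplane are tiles, all of the same side, and every tile inside a wall is the common facet of two grid cubes.

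\begin{definition}[portals]
Let $J:=\lceil\log\log L\rceil$. The \emph{mark} of a tile is its point with relative coordinates $(\frac13,\dots,\frac13)$. The \emph{portals} of a wall of side $\ell$ are the marks of its tiles of side $2^{-j}\ell/r$, for $1\leq j\leq J$. The \emph{depth} of a portal is the least $j$ for which it arises.
\end{definition}

Since $\frac13$ is not dyadic, a portal lies on exactly one wall and on the boundaries of exactly two leaves. A wall has at most $b\,2^{(d-1)j}$ portals of depth $j$. So the maximum number $m$ of portals on a wall is $O((r\log L)^{d-1})$.

\begin{definition}[the graph $G$]
The vertices of $G$ are the portals and the centers of the cells. Its edges are straight segments of two kinds.
\begin{itemize}
\item A \emph{spoke} joins the center of a cell to the center of one of its children.
\item Each leaf has its own \emph{chords}, one for each pair of points among its center and the portals on its boundary.
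\end{itemize}
\end{definition}

\begin{definition}[light]
A set of vertices of $G$ is \emph{light} if, for each wall, the portals of that wall in the set, with at most one exception, have total depth at most $2b$. A tour is \emph{light} if its vertex set is.
\end{definition}

Subsets of light sets are light, and there are few light sets.

\begin{lemma}
\label{lem:count}
A wall has at most $(m+1)\,2^{O(b)}$ light sets of portals, each of size at most $2b+1$.
\end{lemma}

\begin{proof}
The size bound holds because depths are at least $1$. There are at most $m+1$ choices for the exception. The number of sets $S$ whose total depth $\depth(S)$ is at most $2b$ is bounded by
\[\sum_S 2^{d(2b-\depth(S))}=4^{db}\prod_{q}\bigl(1+2^{-d\cdot\depth(q)}\bigr)\leq 4^{db}\exp\Bigl(\sum_{j\geq 1}b\,2^{-j}\Bigr)=4^{db}e^b,\]
where $S$ ranges over all sets of portals of the wall and $q$ over its portals.
\end{proof}

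\begin{theorem}[structure theorem]
\label{thm:structure}
Suppose that the instance is well-scaled. With probability at least $1/2$ over the shift, $G$ contains a light tour $T$ with $\kappa(T)\geq k$ and $w(T)\leq(1+O(1/r))\,\opt$.
\end{theorem}

To prove this, we give a target to each point where an optimal tour crosses a wall, and then send the tour through the targets.

\subsection{Construction of the Targets}

Take an optimal tour, and bend each of its edges at a generic point very close to the midpoint. Call the result $\pi$; we may assume $w(\pi)\leq(1+1/r)\,\opt$. Let $X$ be the set of \emph{crossings} of $\pi$ with the integer hyperplanes. By genericity, the crossings are distinct points, and each of them has $d-1$ irrational coordinates. So a crossing lies in only one integer hyperplane, and it avoids the boundaries of the tiles. An edge $uv$ gives $\|u-v\|_1\leq\sqrt d\,\|u-v\|_2$ crossings, hence
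\begin{equation}
\label{eq:X}
|X|\leq\sqrt d\cdot\opt\leq L/4.
\end{equation}

Fix any order on $X$. A crossing \emph{leads} a tile of its hyperplane if it is the first crossing in that tile. In that case it also leads all the smaller tiles that contain it. Let $\lambda(x)$ be the largest side, at most $L$, of a tile led by $x$. It exists because the crossings are distinct, and it does not depend on $a$.

Now suppose that $x$ lies on a wall $F$ of side $\ell$, and define the integer $j$ by
\[\lambda(x)=2^{j-1}\ell/r.\]
We choose a tile $Q(x)\subseteq F$ that contains $x$, and a \emph{target} $y(x)\in Q(x)$.

\smallskip
\emph{Case 1: $j\leq 0$.} Let $Q(x)$ have side $2\lambda(x)=2^{j}\ell/r$. The target is the crossing that leads $Q(x)$. By the maximality of $\lambda(x)$, it comes before $x$.

\smallskip
\emph{Case 2: $j\geq 1$.} Let $Q(x)$ have side $2^{-\min(j,J)}\ell/r$. The target is the mark of $Q(x)$, which is a portal of depth at most $j$.

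\smallskip
Let $s(x)$ be the side of $Q(x)$, and let $s(x):=0$ if $x$ is on no wall.

\subsection{Analysis}

\begin{lemma}
\label{lem:light}
The portals that are targets form a light set.
\end{lemma}

\begin{proof}
Consider a wall $F$ of side $\ell$. The exception is the target of the crossing that leads $F$, if that target is a portal. Any other crossing $x\in F$ in Case~2 has $\lambda(x)<\ell$. So it leads $j$ tiles of $F$, of sides $\ell/r,\dots,2^{j-1}\ell/r$, and its target has depth at most $j$. No tile is led by two crossings, and $F$ contains at most $b+b/2+b/4+\dots=2b$ tiles of side at least $\ell/r$.
\end{proof}

\begin{lemma}
\label{lem:cost}
For every crossing $x$, we have $\mathbb{E}[s(x)]\leq 4/r$.
\end{lemma}

\begin{proof}
Let $x$ lie in $\{\xi_i=c\}$, and let $\ell\in\{1,2,4,\dots,L/2\}$. If $x$ is on a wall of side $\ell$, then $a\equiv c\pmod\ell$, which has probability $1/\ell$. In that event, both cases give $s(x)\leq(2^{-|j|}+2^{-J})\,\ell/r$. Since $\lambda(x)$ is fixed, the $\log L$ values of $\ell$ correspond to distinct integers $j$. Therefore
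\[\mathbb{E}[s(x)]\leq\frac1r\Bigl(\sum_{j\in\mathbb{Z}}2^{-|j|}+2^{-J}\log L\Bigr)\leq\frac4r.\qedhere\]
\end{proof}

\begin{lemma}
\label{lem:reroute}
Suppose that $\pi$ lies in the interior of a root. Then $G$ contains a tour $T$ that visits the input points of $\pi$, uses no portal other than the targets, and has length at most $w(\pi)+4\sqrt d\sum_{x\in X}s(x)$.
\end{lemma}

\begin{proof}
Split each crossing $x$ on a wall into two vertices $x^-$ and $x^+$, one for each side of the wall. Assign each of them to the leaf that touches $x$ from its side. This cuts $\pi$ into arcs, each within one leaf. For a portal $q$, let $q^-=q^+=q$.

Let $x$ be such a crossing, let $y=y(x)$ and $s=s(x)$, and let $\sigma\in\{-,+\}$. We join $x^\sigma$ to $y^\sigma$ by a path of length at most $\sqrt d\,s$, called a \emph{link}. Let $A$ be the grid cube on side $\sigma$ that has $Q(x)$ as a facet. If $A$ is contained in a leaf, the link is a straight segment in that leaf. Otherwise $A$ is a cell that was split. Then the link goes from $x^\sigma$ to the center of its leaf, climbs along spokes to the center of $A$, and descends to $y^\sigma$ in the same manner. If the leaf of $x^\sigma$ has side $s'$, the way up has length at most
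\[\tfrac{\sqrt d}{2}\,\bigl(s'+(s'+2s'+\dots+s/2)\bigr)=\tfrac{\sqrt d}{2}\,s,\]
and the same bound holds for the way down.

The sequence $x,\,y(x),\,y(y(x)),\dots$ stays on one wall and moves to earlier crossings until it stops at a portal $q$. Reconnect $x^-$ to $x^+$ by following the links on the negative side from $x^-$ to $q$, and then the links on the positive side from $q$ back to $x^+$. Doing this for every $x$ joins the arcs into a tour. By Fact~\ref{fact:two}, with each link regarded as one edge, we may assume that no link is used more than twice. There are two links per crossing, so the length is as claimed.

Finally, walk along this tour and skip the bends and the vertices $x^\pm$, which are the only vertices outside $G$. All the edges at such a vertex are segments of one and the same leaf, so the shortcut is again a segment of that leaf. After loops are discarded, every remaining edge is a spoke or a chord.
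\end{proof}

\begin{proof}[Proof of the structure theorem (Theorem~\ref{thm:structure})]
If $\pi$ is not in the interior of a root, then it crosses a hyperplane $\{\xi_i=c\}$ with $c\equiv a\pmod L$. By~\eqref{eq:X}, this has probability at most $|X|/L\leq 1/4$. By Lemma~\ref{lem:cost} and Markov's inequality, $\sum_x s(x)$ exceeds $16|X|/r$ with probability at most $1/4$. If neither event occurs, Lemma~\ref{lem:reroute} and~\eqref{eq:X} give a tour $T$ with $\kappa(T)\geq k$ and $w(T)\leq(1+(1+64d)/r)\,\opt$. It is light by Lemma~\ref{lem:light}.
\end{proof}

\section{Dynamic Programming}
\label{sec:DP}

\begin{theorem}[dynamic programming theorem]
\label{thm:DP}
Given a centered instance and a shift, a deterministic algorithm with running time $n\cdot 2^{O(b)}\cdot(\log n)^{2d^2\cdot 2^d-1}$ returns either nothing or a tour in $G$ with $\kappa\geq k$. If $G$ contains a light tour $T$ with $\kappa(T)\geq k$, then the algorithm returns a tour of length at most $(1+2/r)\,w(T)$.
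\end{theorem}

Different roots share no vertex of $G$. We therefore describe the algorithm for one root, run it on each, and keep the best result.

\subsection{Preliminaries: Interfaces}

The \emph{parts} of a leaf are its chords. The parts of any other cell are its $2^d$ children and the $2^d$ spokes that lead to them. Replace every cell by a balanced binary tree on its parts. This gives a binary tree whose bottom nodes are the edges of $G$. Its number of levels is $h=O(\log L+\log m)=O(\log L)$.

For a node $t$, let $E_t$ be the set of edges below it. The \emph{interface} $I_t$ is the set of vertices incident both to an edge in $E_t$ and to an edge outside $E_t$. Put $z:=d\,2^d$.

\begin{lemma}
\label{lem:interface}
Every interface consists of at most $2^d+1$ centers and of portals from at most $z$ walls.
\end{lemma}

\begin{proof}
The set $E_t$ is a union of parts of some cell $C$. If $C$ is a leaf, its chords involve only its center and portals on its $2d$ facets. Otherwise, note that the edges below a child of $C$ meet the other edges only at the center of that child and at portals on its boundary. So $I_t$ contains only the centers of $C$ and of its children, portals on the $d\,2^{d-1}$ walls between the children, and portals on the $2d$ facets of $C$. The portals on one facet belong to one wall, and $d\,2^{d-1}+2d\leq z$.
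\end{proof}

\subsection{Construction}

Let $\delta:=1/(rh)$. A \emph{budget} is $0$ or an integer power of $1+\delta$.

\begin{definition}[partial solution]
\label{def:partial}
Let $H$ be a subgraph with edges from $E_t$. Its \emph{boundary} is $B:=V(H)\cap I_t$. We call $H$ a \emph{partial solution} at $t$ if
\begin{enumerate}
\item $B$ is light;
\item all vertices of odd degree in $H$ belong to $B$;
\item $H$ is connected, or every component of $H$ meets $B$.
\end{enumerate}
The empty subgraph qualifies. The \emph{type} of $H$ consists of $B$, the set of vertices of odd degree, and the least budget that is at least $w(H)$.
\end{definition}

Fix an order on the vertices of $G$. A \emph{cut} of $B$ is a subset $S\subseteq B$ that does not contain the first vertex of $B$; if $B=\emptyset$, the only cut is $\emptyset$. A subgraph \emph{respects} $S$ if none of its components meets both $S$ and $B\setminus S$. For a partial solution $H$, let $\varphi_H$ be the vector over $\mathbb{F}_2$, indexed by the cuts of its boundary, that indicates the cuts respected by $H$. It is nonzero, since $H$ respects $\emptyset$.

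We compute a \emph{table} of partial solutions at every node $t$, from the bottom up.

\paragraph*{Merging.}
If $t$ is an edge, form the subgraphs with zero, one, or two copies of it. Otherwise, form all sums $H_1+H_2$ with one entry from the table of each child. The results that are partial solutions at $t$ are the \emph{candidates}.

\paragraph*{Pruning.}
Scan the candidates in non-increasing order of $\kappa$. Add a candidate $H$ to the table if $\varphi_H$ is not in the span of the vectors of the entries of the same type added so far.

\medskip
The interface of the top node is empty, so the nonempty entries of its table are tours. We return the shortest one with $\kappa\geq k$, if there is any.

\subsection{Analysis}

\begin{lemma}[exchange]
\label{lem:exchange}
Let $H$ be a candidate at $t$. Let $R$ be a subgraph with no edge in $E_t$ such that $H+R$ is a tour. Then the table at $t$ has an entry $H'$ of the same type as $H$ such that $H'+R$ is a tour and $\kappa(H'+R)\geq\kappa(H+R)$.
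\end{lemma}

\begin{proof}
By the pruning rule, $\varphi_H$ is a sum of vectors $\varphi_{H'}$, where each $H'$ is an entry of the same type as $H$ with $\kappa(H')\geq\kappa(H)$. Let $B$ be their common boundary. Each such $H'$ shares with $R$ the same vertices as $H$ does, namely $B\cap V(R)$, and it has the same vertices of odd degree. So $H'+R$ has even degrees, and $\kappa(H'+R)\geq\kappa(H+R)$. It remains to find one $H'$ for which $H'+R$ is connected.

If $B=\emptyset$, any of them works. Indeed, either $H$ is empty, and then so is $H'$, because its budget is $0$; or $R$ is empty, and then $H'$ is a tour.

Let $B\neq\emptyset$, and let $\psi$ be the vector that indicates the cuts of $B$ respected by $R$. Consider any partial solution $K$ with boundary $B$. Every component of $K$ meets $B$, and so does every component of $R$, because $H+R$ is connected. Moreover, $K$ and $R$ meet only in $B$. So the cuts respected by both $K$ and $R$ correspond to the sets of components of $K+R$ that omit the component of the first vertex of $B$. If $K+R$ has $\gamma$ components, there are $2^{\gamma-1}$ such cuts. Hence, over $\mathbb{F}_2$,
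\[\langle\varphi_K,\psi\rangle=1\iff K+R\text{ is connected}.\]
Since $\langle\varphi_H,\psi\rangle=1$, one of the summands satisfies $\langle\varphi_{H'},\psi\rangle=1$.
\end{proof}

\begin{lemma}
\label{lem:time}
The algorithm runs in time $n\cdot 2^{O(b)}\cdot(\log n)^{2dz-1}$.
\end{lemma}

\begin{proof}
Write $\lesssim$ for an inequality up to a factor $2^{O(b)}$. Thus $\log L\lesssim\log n$ and $m\lesssim(\log n)^{d-1}$. Over all roots there are $O(n\log L)$ cells, each with $O(m^2)$ parts. So the number of edges, and of nodes, is $\lesssim n(\log n)^{2d-1}$. The graph and the interfaces are built in time $\lesssim(\log n)^d$ per node; for the interfaces, count from the bottom up how many edges of $E_t$ are incident to each interface vertex.

All coordinates in $G$ are multiples of $1/(3\cdot 2^Jr)$, and a candidate uses each edge at most twice. So the length of a nonempty candidate is between $L^{-O(1)}$ and $L^{O(1)}$, and only $O(\delta^{-1}\log L)\lesssim(\log n)^2$ budgets occur. By Lemmas~\ref{lem:count} and~\ref{lem:interface}, a node has $\lesssim(\log n)^{(d-1)z}$ possible boundaries, each of size $O(b)$. A boundary admits $2^{O(b)}$ sets of odd vertices. The entries of one type have independent vectors, so there are $2^{O(b)}$ of them. Hence a table has $\lesssim(\log n)^{(d-1)z+2}$ entries.

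For an entry we store only its type, $w$, $\kappa$, the partition of its boundary by components, and pointers to its two summands. Two summands share only vertices that are in both boundaries. So their data suffice to test Definition~\ref{def:partial} for the sum and to compute the data of the sum. Including sorting and Gaussian elimination, each sum takes time $\lesssim\log n$. The total time is therefore $\lesssim n(\log n)^{p}$, where
\[p=(2d-1)+2\bigl((d-1)z+2\bigr)+1=2dz-(2z-2d-4).\]
Since $z\geq 4d$, we have $p\leq 2dz-1$.
\end{proof}

\begin{proof}[Proof of the dynamic programming theorem (Theorem~\ref{thm:DP})]
Lemma~\ref{lem:time} gives the running time. Let $T$ be a light tour with $\kappa(T)\geq k$. By Fact~\ref{fact:two}, we may assume that it uses each edge at most twice. Let $T_t$ be its restriction to $E_t$.

Start from $T$ and go through the nodes from the bottom up. At a node $t$, let $H$ be the restriction of the current tour to $E_t$, and use Lemma~\ref{lem:exchange} to replace $H$ by a table entry.

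We check that $H$ is a candidate. It consists of at most two copies of the edge $t$, or it is the sum of the entries chosen at the two children. It satisfies conditions~2 and~3 of Definition~\ref{def:partial} because it is the restriction of a tour. For condition~1, note that an exchange at a descendant $u$ preserves the boundary at $u$, and that $I_u$ contains every vertex of $I_t$ incident to $E_u$. So $H$ has the same boundary as $T_t$, and this boundary is light.

An exchange keeps the budget, so it multiplies the length of the replaced subgraph by at most $1+\delta$. By induction, if the subtree of $t$ has $i$ levels, then the entry chosen at $t$ has length at most $(1+\delta)^i\,w(T_t)$. No exchange decreases $\kappa$ of the tour. So the table of the top node contains a tour with $\kappa\geq k$ whose length is at most $(1+\delta)^h\,w(T)\leq(1+2/r)\,w(T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

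Apply the rounding theorem. For each of the $O(\log n)$ centered instances, draw a shift and run the dynamic program. Turn each returned tour into a solution for $P$, and output the shortest of these and of the solution from Lemma~\ref{lem:estimate}. Since $b=O(1/\eps^{d-1})$, the running time is as claimed. By Theorems~\ref{thm:rounding}, \ref{thm:structure}, and~\ref{thm:DP}, the output has length at most $(1+O(1/r))\,\opt$ with probability at least $1/2$. This is at most $(1+\eps)\,\opt$ for a suitable $r=\Theta(1/\eps)$.

For the deterministic algorithm, try all $L=O(n/\eps)$ shifts. The factor $O(1/\eps)$ is absorbed by $2^{O(1/\eps^{d-1})}$.

Finally, by~\cite[Theorem~1.1]{KNW}, for every fixed $d\geq 2$, the Euclidean TSP in $\mathbb{R}^d$ has no $(1+\eps)$-approximation algorithm with running time $2^{o(1/\eps^{d-1})}\cdot\mathrm{poly}(n)$, unless Gap-ETH fails. The TSP is the case $k=n$ of $k$-TSP.\qed

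\begin{remark}
We have not optimized the exponent of $\log n$. Most of it is spent on the one exceptional portal per wall. For the ordinary TSP, this cost can be avoided with a spanner~\cite{KNW} or with a $2$-approximate tour~\cite{MZ}. We do not know whether it can be avoided for $k$-TSP.
\end{remark}

\end{document}
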